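\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\Gldim}{Gldim}
\DeclareMathOperator{\Hdim}{Hdim}

\begin{document}
\title{Semisimple extensions and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The problem of characterizing the extensions of finite dimensional algebras whose relative global dimension is zero is shown to have no effective solution. Over any field, no algorithm decides whether every module over an algebra is projective relative to a given subalgebra, even if both algebras are hereditary. The proof attaches to each finitely presented algebra with a chosen idempotent an extension for which the failure of relative projectivity on finite dimensional modules is described completely. A semisimple extension of infinite relative Hochschild dimension is also constructed over every field. It shows that a tensor product of two extensions of relative global dimension zero can have infinite relative global dimension.
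\end{abstract}
\maketitle

\section{Introduction}
Homological algebra relative to a subring $B\subseteq A$ goes back to \cite{Hoc}. Extensions of relative global dimension zero, in which every $A$-module is a direct summand of a module induced from $B$, are called \emph{semisimple}. They were studied in \cite{Hir}, \cite{HS} and \cite{Gre}. Every separable extension is semisimple \cite[Proposition~2.6]{HS}, and an extension of algebras is separable precisely when its tensor product with every algebra is semisimple \cite[Corollary~2.16]{HS}. More recently, relative global dimension has been applied to the finitistic dimension in \cite{XX} and to smoothness of commutative algebras in \cite{IMP}. In \cite{IP} it is computed for the \emph{controllable} extensions of finite dimensional algebras. For a subclass of these it is equal to the relative Hochschild dimension and is additive on tensor products, as in the absolute theory over a perfect field \cite{Aus}. The basic problem of characterizing all extensions of relative global dimension zero is recorded as open in \cite[Remark~3.3]{IP}.

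Our purpose is to prove that no effective characterization exists. Over an arbitrary field, there is no algorithm which decides, from the structure constants of finite dimensional algebras $B\subseteq A$, whether the extension is semisimple (Theorem~\ref{thm.undec}). This holds whether one considers all modules, as in \cite{Hoc}, or only the finite dimensional ones, as in \cite{IP}. It holds already for hereditary algebras, and zero can be replaced by any other finite value of the dimension if the algebras are unrestricted (Corollary~\ref{cor.d}). By contrast, separability amounts to the solvability of a finite system of linear equations, and so does any given bound on the ordinary global dimension over a perfect field.

The main step is a realization theorem (Theorem~\ref{thm.real}). In characteristic zero it implies that, for \emph{any} finitely presented algebra $R$, there is an extension of finite dimensional hereditary algebras whose finite dimensional indecomposable modules are all relatively projective except for a copy of those of $R$. We specify the extension by a bimodule, using the language of \cite{Su} and \cite{ABM}. The bimodule is designed so that relative projectivity is governed by a single linear equation. For finite dimensional modules the obstruction to solving this equation is a trace, and arbitrary modules are handled by a lemma on nilpotent elements of bimodules over regular rings. In the last section we give an explicit semisimple extension, with $\dim B=5$ and $\dim A=20$, which shows that neither the equality with the Hochschild dimension nor the additivity formulas of \cite{IMP} and \cite{IP} extend to arbitrary extensions of finite dimensional algebras.

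\subsection*{Conventions}
We work over an arbitrary field $k$, and $\ot$ means $\ot_k$. Algebras are associative with $1$, and subalgebras contain $1$. Modules are left modules, of any dimension, unless stated otherwise. Maps are written to the left of their arguments. Modules over a path algebra are identified with representations of the quiver. For a bimodule $N$ over a ring $E$, the additive group generated by all $ex-xe$, with $e\in E$ and $x\in N$, is denoted by $[E,N]$.

\section{Relative projectivity and bimodules}\label{sec.rel}
This section fixes the notation and contains no new results.

\subsection{Relative dimensions}
Let $B\subseteq A$ be finite dimensional algebras. An $A$-module is \emph{$(A,B)$-projective} if it is a direct summand of $A\ot_BY$ for some $B$-module $Y$. An exact sequence of $A$-modules is \emph{$(A,B)$-exact} if it splits over $B$. These notions give relative resolutions, relative projective dimension and the functors $\Ext^\bullet_{(A,B)}$; see \cite{Hoc}. A module has relative projective dimension at most $d$ if and only if the $d$-th syzygy in any of its relative resolutions is $(A,B)$-projective.

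We write $\Gldim(A,B)$ for the supremum of the relative projective dimensions of all $A$-modules, and $\gldim(A,B)$ for the supremum over the finite dimensional ones. The \emph{relative Hochschild dimension} $\Hdim(A|B)$ is the least $d$ such that the $B$-relative Hochschild cohomology of $A$ vanishes in degree $d+1$ for all coefficients, and is $\infty$ if there is no such $d$. One has
\[
\gldim(A,B)\leq\Gldim(A,B)\leq\Hdim(A|B).
\]
The extension is \emph{semisimple} if $\Gldim(A,B)=0$, and \emph{separable} if $\Hdim(A|B)=0$.

\subsection{The extension determined by a bimodule}
Let $\Lambda$ and $B$ be finite dimensional algebras. Let $M$ be a $\Lambda$-$B$ bimodule which is a progenerator over $\Lambda$ and is faithful over $B$. Right multiplication embeds $B$ in
\[
A:=\End_\Lambda(M)^{\op}.
\]
We call $B\subseteq A$ the \emph{extension determined by $M$}. A $\Lambda$-module is \emph{$M$-projective} if it is a direct summand of $M\ot_BY$ for some $B$-module $Y$. A short exact sequence of $\Lambda$-modules is \emph{$M$-exact} if its image under $\Hom_\Lambda(M,-)$ splits over $B$ (cf.\ \cite[Section~3]{ABM}).

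\begin{lemma}\label{lem.morita}
Under the equivalence $\Hom_\Lambda(M,-)$ between $\Lambda$-modules and $A$-modules, $M$-projective modules correspond to $(A,B)$-projective modules, and $M$-exact sequences correspond to short $(A,B)$-exact sequences.
\end{lemma}
\begin{proof}
The inverse equivalence $M\ot_A-$ takes $A\ot_BY$ to $M\ot_BY$. The statement about sequences holds by definition.
\end{proof}

In particular, $M$-exact sequences are stable under pullbacks and pushouts, and an $M$-exact sequence which ends in an $M$-projective module splits. Every $\Lambda$-module $Y$ is the last term of an $M$-exact sequence with middle term $M\ot_B\Hom_\Lambda(M,Y)$.

\section{Kronecker modules and traces}\label{sec.trace}
Here we attach a linear equation to a presentation of an algebra, and we study the Kronecker modules on which it can be solved.

\begin{definition}\label{def.pres}
An \emph{admissible presentation} consists of indeterminates $v_1,\dots,v_n$, with $n\geq3$, of which the first three are also written
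\[
z=v_1,\qquad c=v_2,\qquad w=v_3,
\]
and of homogeneous quadratic elements
\[
\rho_s=\sum_{i,j}\lambda^s_{ij}v_iv_j\in k\langle v_1,\dots,v_n\rangle,\qquad s=1,\dots,m.
\]
The list $\rho_1,\dots,\rho_m$ is required to include
\begin{equation}\label{eq.comp}
v_iz-zv_i\quad(2\leq i\leq n),\qquad c^2-cz,\qquad wz.
\end{equation}
We put $\widetilde R=k\langle v_1,\dots,v_n\rangle/(\rho_1,\dots,\rho_m)$ and $R=\widetilde R/(z-1)$, and speak of an admissible presentation of the pair $(R,c)$.
\end{definition}

Thus $z$ is central in the graded algebra $\widetilde R$, while $z=1$, $w=0$ and $c^2=c$ in $R$.

\begin{lemma}\label{lem.pres}
Let $R=k\langle x_1,\dots,x_l\rangle/(f_1,\dots,f_t)$, and let the polynomial $g$ represent an idempotent $c$ of $R$. Then an admissible presentation of $(R,c)$ can be computed from $f_1,\dots,f_t,g$.
\end{lemma}
\begin{proof}
Let $\mathcal W$ be the smallest set of words which is closed under taking prefixes and contains the empty word, the letters, and all words occurring in $f_1,\dots,f_t,g$. Take indeterminates $c$, $w$ and $v_\mu$ for $\mu\in\mathcal W$, and put $z=v_\emptyset$. For $f=\sum_{\mu\in\mathcal W}a_\mu\mu$, write $v_f=\sum a_\mu v_\mu$. To the relations \eqref{eq.comp} add
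\[
v_\mu v_x-v_{\mu x}z,\qquad v_{f_i}z,\qquad (c-v_g)z,
\]
where $x$ is a letter and $\mu x\in\mathcal W$. After setting $z=1$, the indeterminates other than the $v_x$ can be eliminated, and one recovers $(R,c)$.
\end{proof}

An admissible presentation is fixed until the end of Section~\ref{sec.real}. Let $V$ be the vector space with basis $v_1,\dots,v_n$. Let $\Lambda$ be the path algebra of the Kronecker quiver with vertices $0,1$ and arrows $v_1,\dots,v_n:0\to1$. A $\Lambda$-module is a pair of vector spaces $Y=(Y_0,Y_1)$ with linear maps $v_i:Y_0\to Y_1$. For a vector space $U$, put
\[
P(U)=(U,V\ot U),\qquad S(U)=(0,U),
\]
where $v_i$ acts on $P(U)$ by $x\mapsto v_i\ot x$. The projective $\Lambda$-modules are the modules $P(U)\oplus S(U')$.

An $R$-module $X$ gives a $\Lambda$-module $X^\sharp=(X,X)$, on which $v_i$ acts through its image in $R$. Since $z$ acts as the identity, the exact functor $X\mapsto X^\sharp$ is fully faithful.

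\begin{definition}
A $\Lambda$-module $Y$ is \emph{unobstructed} if there are linear maps $H_1,\dots,H_m:Y_1\to Y_0$ such that
\begin{equation}\label{eq.main}
c=\sum_{s,i,j}\lambda^s_{ij}\,v_jH_sv_i\qquad\text{in }\Hom_k(Y_0,Y_1).
\end{equation}
Otherwise $Y$ is \emph{obstructed}.
\end{definition}

The proof of the next proposition combines trace duality with Fitting's lemma. This method is familiar from the lifting of representations to deformed preprojective algebras \cite{CB}.

\begin{proposition}\label{prop.trace}
\mbox{}
\begin{enumerate}
\item Let $X$ be a finite dimensional $R$-module. Then $X^\sharp$ is unobstructed if and only if $\tr(Tc)=0$ for all $T\in\End_R(X)$.
\item Every obstructed, indecomposable, finite dimensional $\Lambda$-module is isomorphic to $X^\sharp$ for some $R$-module $X$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $Y$ be a finite dimensional $\Lambda$-module, and put
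\[
\mathcal T(Y)=\Big\{T\in\Hom_k(Y_1,Y_0)\ \Big|\ \sum_{i,j}\lambda^s_{ij}\,v_iTv_j=0\text{ for all }s\Big\}.
\]
The trace identifies $\Hom_k(Y_1,Y_0)$ with the dual of $\Hom_k(Y_0,Y_1)$. Since
\[
\tr(Tv_jH_sv_i)=\tr(v_iTv_jH_s),
\]
the annihilator of the space of all right hand sides of \eqref{eq.main} is $\mathcal T(Y)$. Hence $Y$ is unobstructed if and only if $\tr(Tc)=0$ for all $T\in\mathcal T(Y)$. By \eqref{eq.comp}, every $T\in\mathcal T(Y)$ satisfies
\begin{equation}\label{eq.T}
v_iTz=zTv_i\quad(1\leq i\leq n),\qquad cTc=cTz.
\end{equation}

(1) For $Y=X^\sharp$, the first equalities in \eqref{eq.T} say that $T$ is $R$-linear. Conversely, an $R$-linear $T$ lies in $\mathcal T(X^\sharp)$ because each $\rho_s$ annihilates $X$. Thus $\mathcal T(X^\sharp)=\End_R(X)$.

(2) Let $Y$ be such a module, and choose $T\in\mathcal T(Y)$ with $\tr(Tc)\neq0$. By \eqref{eq.T}, the pair $(Tz,zT)$ is an endomorphism of $Y$, and
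\[
(Tc)^{r+1}=(Tc)(Tz)^r\qquad\text{for all }r\geq0.
\]
As $Tc$ is not nilpotent, neither is $Tz$. By Fitting's lemma $(Tz,zT)$ is an automorphism of $Y$, so $z:Y_0\to Y_1$ is bijective. The operators $a_i=z^{-1}v_i$ on $Y_0$ commute with $Tz$, again by \eqref{eq.T}. Therefore
\[
0=\sum_{i,j}\lambda^s_{ij}\,v_iTv_j=\sum_{i,j}\lambda^s_{ij}\,za_i(Tz)a_j=z(Tz)\sum_{i,j}\lambda^s_{ij}\,a_ia_j.
\]
Since $z(Tz)$ is bijective and $a_1=1$, the $a_i$ make $Y_0$ an $R$-module $X$. The pair $(1,z)$ is an isomorphism $X^\sharp\to Y$.
\end{proof}

In infinite dimension we need a substitute for the vanishing of the trace of a nilpotent operator. The following lemma is an elementary counterpart of the vanishing of the twisted Nil groups in \cite{Wal}.

\begin{lemma}\label{lem.nil}
Let $E$ be a von Neumann regular ring, $N$ an $E$-bimodule and $x\in N$. If $x^{\ot r}=0$ in $N^{\ot_Er}$ for some $r\geq1$, then $x\in[E,N]$.
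\end{lemma}
\begin{proof}
We use induction on $r$, the case $r=1$ being clear. For $r>1$, put $N'=N^{\ot_E(r-1)}$ and $x'=x^{\ot(r-1)}$, and let $I=\{a\in E\mid xa=0\}$. Every left $E$-module is flat, so the map
\[
N'/IN'\simeq xE\ot_EN'\longrightarrow N\ot_EN'
\]
is injective. As $x\ot x'=0$, it follows that $x'\in IN'$. Every finitely generated right ideal of $E$ is generated by an idempotent. Hence there is an idempotent $e\in I$ with $ex'=x'$.

Put $y=(1-e)x$. Since $x(1-e)=x$, we have $y^{\ot(r-1)}=(1-e)x'=0$, and so $y\in[E,N]$ by induction. Finally, $x-y=ex-xe\in[E,N]$.
\end{proof}

\begin{proposition}\label{prop.zero}
If $c=0$ in $R$, then every $\Lambda$-module is unobstructed.
\end{proposition}
\begin{proof}
Write $c=(z-1)f$ in $\widetilde R$. Comparing homogeneous components gives $f_0=0$ and $f_d=-cz^{d-1}$ for $d\geq1$. Since $f_d=0$ for large $d$, there is an $r$ with $c^{r+1}=cz^r=0$ in $\widetilde R$.

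Let $Y$ be a $\Lambda$-module. The algebra $E=\End_k(Y_0\oplus Y_1)$ is von Neumann regular. We regard the $v_i$ as elements of $E$ which vanish on $Y_1$. Give $E\ot E$ the outer bimodule structure, and let $J$ be the subbimodule generated by the elements $\sum_{i,j}\lambda^s_{ij}v_i\ot v_j$. Let $t$ be the class of $1\ot1$ in $N=(E\ot E)/J$. In the tensor algebra of $N$ over $E$,
\[
\sum_{i,j}\lambda^s_{ij}(tv_i)\ot_E(tv_j)=t\ot_E\sum_{i,j}\lambda^s_{ij}\,v_itv_j=0.
\]
So $v_i\mapsto tv_i$ defines a homomorphism from $\widetilde R$ to this tensor algebra, and consequently $(tc)^{\ot(r+1)}=0$. By Lemma~\ref{lem.nil},
\[
1\ot c\in J+[E,E\ot E].
\]
Apply the linear map $E\ot E\to E$, $a\ot b\mapsto ba$. It annihilates $[E,E\ot E]$, and it takes $\sum_{i,j}\lambda^s_{ij}\,av_i\ot v_jb$ to $\sum_{i,j}\lambda^s_{ij}\,v_j(ba)v_i$. We obtain \eqref{eq.main} with elements $H_s\in E$. Only their components $Y_1\to Y_0$ contribute to the right hand side, so $Y$ is unobstructed.
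\end{proof}

\section{The bimodule of a presentation}\label{sec.real}
We now turn equation \eqref{eq.main} into a condition of relative projectivity. We first express it as the splitting of a natural map $Y\to\Phi(Y)$. We then modify the functor $\Phi$ so that it is given by a progenerator.

For a $\Lambda$-module $Y$, let $\iota_1,\dots,\iota_m:Y_1\to Y_1^m$ be the canonical injections. Define
\[
\delta:Y_0\to Y_1\oplus(V\ot Y_1^m),\qquad
\delta(y)=cy-\sum_{s,i,j}\lambda^s_{ij}\,v_j\ot\iota_s(v_iy).
\]
The target of $\delta$ is the component of $Y\oplus P(Y_1^m)$ at the vertex $1$. Hence we can set
\[
\Phi(Y)=\big(Y\oplus P(Y_1^m)\big)\big/S(\delta(Y_0)).
\]
This is an additive functor. The inclusion of the first summand induces a natural map $\eta_Y:Y\to\Phi(Y)$.

\begin{lemma}\label{lem.phi}
Let $Y$ be a $\Lambda$-module.
\begin{enumerate}
\item The map $\eta_Y$ has a retraction if and only if $Y$ is unobstructed.
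\item For any $R$-module $X$, every homomorphism $X^\sharp\to\Phi(Y)$ factors through $\eta_Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A homomorphism $Y\oplus P(Y_1^m)\to Y$ which is the identity on $Y$ is given by arbitrary linear maps $H_1,\dots,H_m:Y_1\to Y_0$. It annihilates $\delta(Y_0)$ exactly when \eqref{eq.main} holds.

(2) We claim that
\begin{equation}\label{eq.meet}
\delta(Y_0)\cap\big(Y_1\oplus(w\ot Y_1^m)\big)=0.
\end{equation}
Let $\delta(y)$ lie in this intersection, and let $\bar v$ denote the class of $v\in V$ in $V/kw$. Then $\sum_{i,j}\lambda^s_{ij}\,\bar v_j\ot v_iy=0$ for every $s$. For the relations $v_iz-zv_i$ this reads
\[
\bar z\ot v_iy=\bar v_i\ot zy.
\]
Take $v_i=c$. As $\bar z$ and $\bar c$ are linearly independent, $zy=0$. Thus $v_iy=0$ for all $i$, and $\delta(y)=0$. This proves \eqref{eq.meet}.

By \eqref{eq.meet}, $\eta_Y$ is injective. Moreover, if $(y,t)\in\Phi(Y)_0=Y_0\oplus Y_1^m$ is annihilated by $w$, then $wy+w\ot t\in\delta(Y_0)$, and \eqref{eq.meet} gives $t=0$. Now $X^\sharp$ is generated by its component at $0$, which is annihilated by $w$. So every homomorphism $X^\sharp\to\Phi(Y)$ has its image in $\eta_Y(Y)\simeq Y$.
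\end{proof}

Let $B$ be the path algebra of the quiver with vertices $0,1,2$, arrows $v_1,\dots,v_n:0\to1$, and one further arrow $u:0\to2$. Write $e_0,e_1,e_2$ for the trivial paths.

Let $Y=(Y_0,Y_1,Y_2)$ be a $B$-module, and let $\kappa_0,\dots,\kappa_n:Y_2\to Y_2^{n+1}$ be the canonical injections. We define a $\Lambda$-module $F(Y)$ as follows. Put $F(Y)_0=Y_0\oplus Y_1^m$. Let $F(Y)_1$ be the quotient of
\begin{equation}\label{eq.big}
\big(V\ot F(Y)_0\big)\oplus Y_1\oplus Y_2^{n+1}
\end{equation}
by the span of the elements
\begin{equation}\label{eq.rel}
\delta(y)-\kappa_0(uy),\qquad v_i\ot y-v_iy-\kappa_i(uy),
\end{equation}
where $y\in Y_0$ and $1\leq i\leq n$. The arrow $v_i$ sends $x\in F(Y)_0$ to the class of $v_i\ot x$.

The $k$-linear functor $F$ is right exact and preserves direct sums. By the Eilenberg--Watts theorem, $F\simeq M\ot_B-$ for the $\Lambda$-$B$ bimodule
\[
M:=F(B).
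\]

\begin{lemma}\label{lem.F}
\mbox{}
\begin{enumerate}
\item For a $B$-module $Y$, let $Y'$ be the $\Lambda$-module $(\Ker u,Y_1)$. Then $F(Y)$ is isomorphic to the direct sum of $\Phi(Y')$ and a projective module.
\item $M$ is a progenerator over $\Lambda$ and is faithful over $B$.
\item A $\Lambda$-module is $M$-projective if and only if it is a direct summand of $\Phi(Z)$ for some $\Lambda$-module $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose vector space decompositions $Y_0=\Ker u\oplus U$ and $Y_2=u(U)\oplus U'$. Since $u$ is injective on $U$, the elements \eqref{eq.rel} with $y\in U$ span a complement in \eqref{eq.big} of the subspace
\[
\big(V\ot F(Y)_0\big)\oplus Y_1\oplus(U')^{n+1}.
\]
The elements \eqref{eq.rel} with $y\in\Ker u$ belong to this subspace. Factoring them out identifies $v_i\ot y$ with $v_iy$ and imposes $\delta(y)=0$, for all $y\in\Ker u$. Hence
\begin{equation}\label{eq.dec}
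F(Y)\simeq\Phi(Y')\oplus P(U)\oplus S(U')^{n+1}.
\end{equation}

(2) For every vector space $W$, the definition of $\Phi$ gives
\begin{equation}\label{eq.S}
\Phi(S(W))=S(W)\oplus P(W)^m.
\end{equation}
For $Y=B$ we have $Y_0=ke_0$, $\dim Y_1=n+1$ and $\dim Y_2=2$, and $u$ is injective. So \eqref{eq.dec} and \eqref{eq.S} yield
\[
M\simeq P(k)^{m(n+1)+1}\oplus S(k)^{2n+2},
\]
which is a progenerator.

As a right $B$-module, $M$ has the direct summand $F(B)_0=e_0B\oplus(e_1B)^m$. It also has $e_2B$ as a quotient. Indeed, define a map from \eqref{eq.big} to $Y_2$ by $v_1\ot y\mapsto uy$ for $y\in Y_0$, by $\kappa_1(y_2)\mapsto y_2$ for $y_2\in Y_2$, and by zero on all other summands. It annihilates the elements \eqref{eq.rel}, so it induces a surjection $F(Y)_1\to Y_2$ which is natural in $Y$. An element of $B$ which annihilates $M$ therefore annihilates $e_0B\oplus e_1B\oplus e_2B=B$, and is zero.

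(3) Regard a $\Lambda$-module $Z$ as a $B$-module with $Z_2=0$. Then $F(Z)\simeq\Phi(Z)$ by \eqref{eq.dec}. Conversely, by \eqref{eq.dec} and \eqref{eq.S}, every $F(Y)$ is a direct summand of $\Phi(Y'\oplus S(W))$ for a sufficiently large $W$.
\end{proof}

\begin{proposition}\label{prop.equiv}
Every unobstructed $\Lambda$-module is $M$-projective. The converse holds for the modules $X^\sharp$ and for all finite dimensional $\Lambda$-modules.
\end{proposition}
\begin{proof}
The first statement follows from Lemma~\ref{lem.phi}(1) and Lemma~\ref{lem.F}(3).

Suppose that $X^\sharp$ is $M$-projective. Then there are maps $f:X^\sharp\to\Phi(Z)$ and $g:\Phi(Z)\to X^\sharp$ with $gf=1$. By Lemma~\ref{lem.phi}(2), $f=\eta_Zf'$ for some $f':X^\sharp\to Z$. The naturality of $\eta$ gives
\[
g\,\Phi(f')\,\eta_{X^\sharp}=g\,\eta_Z\,f'=1.
\]
So $X^\sharp$ is unobstructed by Lemma~\ref{lem.phi}(1).

Finally, let $Y$ be finite dimensional and $M$-projective. By Proposition~\ref{prop.trace}(2), an obstructed indecomposable summand of $Y$ would have the form $X^\sharp$, contrary to what was just proven. Hence $Y$ is a direct sum of unobstructed modules, and is unobstructed.
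\end{proof}

\begin{theorem}\label{thm.real}
Given an admissible presentation of $(R,c)$, let $B\subseteq A$ be the extension determined by $M$. Both algebras are finite dimensional and hereditary, and the functor
\[
G(X):=\Hom_\Lambda(M,X^\sharp)
\]
from $R$-modules to $A$-modules is exact and fully faithful. Furthermore:
\begin{enumerate}
\item For an indecomposable finite dimensional $A$-module $N$, the following conditions are equivalent:
\begin{enumerate}
\item $N$ is not $(A,B)$-projective;
\item $N\simeq G(X)$ for a finite dimensional $R$-module $X$ which has an endomorphism $T$ with $\tr(Tc)\neq0$.
\end{enumerate}
\item $\gldim(A,B)\leq1$. Equality holds if and only if some finite dimensional $R$-module has an endomorphism $T$ with $\tr(Tc)\neq0$.
\item If $c=0$ in $R$, then $\Gldim(A,B)=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The algebras $B$ and $\Lambda$ are path algebras of quivers without oriented cycles, and $A$ is Morita equivalent to $\Lambda$. This gives the opening assertions. By Lemma~\ref{lem.morita} we may work with $\Lambda$-modules. Then (1) follows from Propositions~\ref{prop.trace} and~\ref{prop.equiv}, and (3) from Propositions~\ref{prop.zero} and~\ref{prop.equiv}. Propositions~\ref{prop.trace} and~\ref{prop.equiv} also show that $\gldim(A,B)>0$ exactly under the condition stated in (2). It remains to prove the upper bound.

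Let $Y$ be a finite dimensional $\Lambda$-module. Take an $M$-exact sequence
\[
0\to K\to Q\to Y\to0
\]
with $Q$ finite dimensional and $M$-projective. Suppose that an indecomposable summand $K'$ of $K$ is not $M$-projective. The pushout along the projection $K\to K'$ is an $M$-exact sequence
\begin{equation}\label{eq.push}
0\to K'\to Q'\to Y\to0.
\end{equation}
It does not split, since otherwise $K'$ would be a direct summand of $Q$. In particular $K'$ is not injective, so there is an almost split sequence
\begin{equation}\label{eq.ar}
0\to K'\to Q''\to L\to0
\end{equation}
with $L$ indecomposable \cite[Chapter~V]{ARS}. The map $K'\to Q'$ factors through $K'\to Q''$. Hence \eqref{eq.ar} is a pullback of \eqref{eq.push}, and is $M$-exact. Since it does not split, $L$ is not $M$-projective.

By (1), both $K'$ and $L$ have the form $X^\sharp$. So $K'$ has dimension vector $(d,d)$ with $d>0$, and the two components of $L$ have equal dimension. On the other hand, the dimension vector of $L$ is obtained from that of $K'$ by the inverse Coxeter transformation \cite[Chapter~VIII]{ARS}. For $\Lambda$ this is
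\[
(d_0,d_1)\mapsto\big(nd_1-d_0,\ (n^2-1)d_1-nd_0\big).
\]
Thus $(n-1)d=(n^2-n-1)d$, which is impossible for $n\geq3$. Therefore $K$ is $M$-projective.
\end{proof}

\begin{remark}
In characteristic zero the trace condition in Theorem~\ref{thm.real} just says that $cX\neq0$, because $c$ is idempotent. Taking $c=1$, we see that for any finitely presented algebra $R$ the functor $G$ identifies the indecomposable finite dimensional $R$-modules with the indecomposable finite dimensional $A$-modules which are not relatively projective.
\end{remark}

\section{Recognizing semisimple extensions}
In this section the field $k$ is fixed but arbitrary, and $k_0$ is its prime field. An extension is given as input by the structure constants, in $k_0$, of a basis of $A$ which contains a basis of $B$.

A \emph{semigroup implication} is a formula
\begin{equation}\label{eq.imp}
(x_1=y_1)\wedge\dots\wedge(x_t=y_t)\ \Longrightarrow\ x=y,
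\end{equation}
where $x_i,y_i,x,y$ are non-empty words in a finite set of variables. It holds in a semigroup if it is true for all values of the variables. We use the following theorem of Gurevich; see also \cite{GL}.

\begin{theorem}[\cite{Gur}]\label{thm.gur}
The set of semigroup implications which hold in all semigroups and the set of those which fail in some finite semigroup are recursively inseparable. That is, no recursive set contains the first and is disjoint from the second.
\end{theorem}

\begin{theorem}\label{thm.undec}
Among extensions $B\subseteq A$ of finite dimensional hereditary $k$-algebras defined over $k_0$, those with $\Gldim(A,B)=0$ and those with $\gldim(A,B)=1$ form recursively inseparable sets. In particular, each of the conditions
\[
\Gldim(A,B)=0,\qquad\gldim(A,B)=0
\]
is undecidable.
\end{theorem}
\begin{proof}
Given an implication \eqref{eq.imp}, let $R$ be the algebra generated by its variables and two further elements $p,q$, subject to the relations
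\[
x_1=y_1,\quad\dots,\quad x_t=y_t,\qquad\big(p(x-y)q\big)^2=p(x-y)q.
\]
Put $c=p(x-y)q$. Lemma~\ref{lem.pres} computes an admissible presentation of $(R,c)$ with coefficients in $k_0$. The bimodule $M$, the algebra $A$ and the embedding of $B$ are obtained from it by finite dimensional linear algebra, which commutes with extension of scalars. So the extension of Theorem~\ref{thm.real} is defined over $k_0$ and can be computed from \eqref{eq.imp}.

Suppose that \eqref{eq.imp} holds in all semigroups. Applied to the multiplicative semigroup of $R$, it gives $x=y$, and so $c=0$. By Theorem~\ref{thm.real}(3), $\Gldim(A,B)=0$.

Suppose that \eqref{eq.imp} fails for some values of the variables in a finite semigroup. Adjoin an identity to this semigroup, and let $X$ be the regular module of the resulting monoid algebra. The relations $x_i=y_i$ hold on $X$, and $(x-y)\xi\neq0$ for the identity element $\xi\in X$. Let $q$ act as a linear projection of $X$ onto $k\xi$. Let $p$ act as any linear map which takes $(x-y)\xi$ to $\xi$. Then $p(x-y)q$ acts as the projection $q$. Thus $X$ is a finite dimensional $R$-module on which $\tr(c)=1$. By Theorem~\ref{thm.real}(2), with $T=1$, we have $\gldim(A,B)=1$.

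A recursive set separating the two classes of extensions would therefore contradict Theorem~\ref{thm.gur}. Each of the two displayed conditions holds on the first class and fails on the second, so neither is decidable.
\end{proof}

\begin{corollary}\label{cor.d}
For every integer $d\geq0$, the extensions of finite dimensional algebras with $\gldim=\Gldim=d$ and those with $\gldim>d$ form recursively inseparable sets. Hence, for either dimension, it is undecidable whether it equals $d$, and whether it is at most $d$.
\end{corollary}
\begin{proof}
Let $C$ be the path algebra of $0\to1\to\dots\to d$ modulo the paths of length two. It has a projective bimodule resolution $P_\bullet$ of length $d$, and simple modules $S,S'$ with $\Ext^d_C(S,S')\neq0$. Given $B\subseteq A$, consider the extension $B=B\ot1\subseteq A\ot C$.

Let $N,N'$ be finite dimensional $A$-modules. The tensor product of a relative resolution of $N$ and a projective resolution of $S$ is an $(A\ot C,B)$-projective resolution of $N\ot S$. Choosing both with finite dimensional terms, we get from the K\"unneth formula an embedding
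\[
\Ext^r_{(A,B)}(N,N')\ot\Ext^d_C(S,S')\hookrightarrow\Ext^{r+d}_{(A\ot C,B)}(N\ot S,N'\ot S').
\]
Consequently $\gldim(A\ot C,B)\geq\gldim(A,B)+d$.

Now assume that $\Gldim(A,B)=0$, and let $N$ be any $A\ot C$-module. The augmented complex $P_\bullet\to C$ is contractible as a complex of right $C$-modules. So $P_\bullet\ot_CN\to N$ is a resolution which splits over $A$. Its terms are direct summands of direct sums of copies of $C\ot N$, with $C$ acting on the first factor and $A$ on the second. This module is a direct summand of $(A\ot C)\ot_BN$, because $N$ is $(A,B)$-projective. Hence $\Gldim(A\ot C,B)\leq d$. The assertion now follows from Theorem~\ref{thm.undec}.
\end{proof}

The ordinary global dimension of a finite dimensional algebra is attained on a simple module. In the relative theory one cannot even compute a bound for the size of the modules to be tested.

\begin{corollary}
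Let $k$ be algebraically closed. There is no computable function $f$ such that every extension of finite dimensional algebras with $\gldim(A,B)>0$ has a module of dimension at most $f(\dim A)$ which is not $(A,B)$-projective.
\end{corollary}
\begin{proof}
Fix an extension defined over $k_0$ and an integer $l$. The statement that $A\ot_BN\to N$ splits for all $A$-modules $N$ of dimension at most $l$ is a first order sentence about $k$, and this sentence can be written down effectively. The first order theory of an algebraically closed field is decidable. Such a function $f$ would therefore make the condition $\gldim(A,B)=0$ decidable.
\end{proof}

\section{Hochschild dimension and tensor products}
Since separability is decidable, Theorem~\ref{thm.undec} implies that over every field some semisimple extensions of finite dimensional algebras are not separable. We end with a small example in which the two relative dimensions are as far apart as possible.

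We need the following case of \cite[Theorem~3.4]{ABM}. If $B\subseteq A$ is determined by a $\Lambda$-$B$ bimodule $M$ as in Section~\ref{sec.rel}, then $\Hdim(A|B)$ equals the projective dimension of the $\Lambda$-bimodule $\Lambda$ relative to those epimorphisms whose image under $\Hom_\Lambda(M,-)$ splits as a map of $B$-$\Lambda$ bimodules.

\begin{theorem}\label{thm.ex}
Let $B$ be the path algebra of the quiver $1\xleftarrow{\alpha}0\xrightarrow{\beta}2$. There is an embedding of $B$ in the algebra $A$ of $2\times2$ matrices over $B$ such that
\[
\Gldim(A,B)=0,\qquad\Hdim(A|B)=\gldim(A\ot B^{\op},B\ot B^{\op})=\infty.
\]
Thus the tensor product of the semisimple extensions $B\subseteq A$ and $B^{\op}\subseteq B^{\op}$ has infinite relative global dimension.
\end{theorem}
\begin{proof}
For a $B$-module $X=(X_0,X_1,X_2)$, let $\sigma X=(X_0,X_2,X_1)$ be the module obtained by interchanging $\alpha$ and $\beta$. Define
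\[
\Psi X=(X_0\oplus X_0,\ X_1\oplus X_2,\ X_2\oplus X_1),
\]
with the arrows acting by
\[
\alpha(x,x')=\big(\alpha x,\beta(x+x')\big),\qquad\beta(x,x')=(\beta x,\alpha x').
\]
Projection onto the first components gives a natural exact sequence
\begin{equation}\label{eq.psi}
0\to\sigma X\to\Psi X\xrightarrow{\ \pi_X\ }X\to0.
\end{equation}
We have $\Psi\simeq M\ot_B-$ for the bimodule $M=\Psi B$. By \eqref{eq.psi}, $M$ is faithful on the right, and $M\simeq B\oplus\sigma B\simeq B^2$ on the left. Let $B\subseteq A$ be the extension determined by $M$. Then $A$ is the algebra of $2\times2$ matrices over $B$.

A section of $\pi_X$ is specified by its second components. These are linear maps $h_0:X_0\to X_0$, $h_1:X_1\to X_2$ and $h_2:X_2\to X_1$ such that
\begin{equation}\label{eq.h}
\beta(1+h_0)=h_1\alpha,\qquad\alpha h_0=h_2\beta.
\end{equation}
Choose $h_0$ to be $-1$ on $\Ker\alpha$, and $0$ on a complement of $\Ker\alpha\cap\Ker\beta$ in $\Ker\beta$. Then $\beta(1+h_0)$ vanishes on $\Ker\alpha$ and $\alpha h_0$ vanishes on $\Ker\beta$, so suitable $h_1$ and $h_2$ exist. Every $X$ is thus $M$-projective, and $\Gldim(A,B)=0$.

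However, no section is natural in $X$. For a natural section, $h_0,h_1,h_2$ would be given by linear combinations of paths. So $h_0$ would be a scalar and $h_1=h_2=0$. For $X=B$, \eqref{eq.h} would then give both $h_0=-1$ and $h_0=0$. It follows that $\pi_B$ does not split as a map of bimodules, since a bimodule section, tensored with $X$, would be a natural section of $\pi_X$.

Next we show that every homomorphism $f:\Psi Y\to X$ lifts naturally through $\pi_X$. Write its components as
\begin{gather*}
f_0(y,y')=py+qy',\\
f_1(y_1,y_2)=ay_1+by_2,\qquad f_2(y_2,y_1)=a'y_2+b'y_1.
\end{gather*}
That $f$ is a homomorphism means that
\[
\alpha p=a\alpha+b\beta,\qquad\alpha q=b\beta,\qquad\beta p=a'\beta,\qquad\beta q=b'\alpha.
\]
Put
\[
g_0(y,y')=(p-q)y',\qquad g_1(y_1,y_2)=a'y_2,\qquad g_2(y_2,y_1)=ay_1.
\]
Then
\begin{align*}
\beta(f_0+g_0)(y,y')&=a'\beta(y+y')=g_1\big(\alpha(y,y')\big),\\
\alpha g_0(y,y')&=a\alpha y'=g_2\big(\beta(y,y')\big).
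\end{align*}
So the pairs $(f_i,g_i)$ form a homomorphism $\Psi Y\to\Psi X$ which lifts $f$. This lifting is linear in $f$ and natural in both $Y$ and $X$. Taking $Y=B$, we obtain a $B$-linear section of $\Hom_B(M,\pi_X)$ which is natural in $X$.

Now let $X$ be a $B$-bimodule, and apply $\sigma$ and $\Psi$ to its left module structure. By naturality the section just constructed is a bimodule map. This says that \eqref{eq.psi} is $M'$-exact, where $M'=M\ot B^{\op}$ is regarded as a bimodule over $B\ot B^{\op}$. The middle term $\Psi X\simeq M'\ot_{B\ot B^{\op}}X$ is $M'$-projective. Since $\sigma^2$ is the identity, splicing the sequences for $X=B$ and $X=\sigma B$ gives a relative resolution
\[
\cdots\to\Psi\sigma B\to\Psi B\to\Psi\sigma B\to\Psi B\to B\to0,
\]
in which every even syzygy is $B$. The bimodule $B$ is not $M'$-projective, because $\pi_B$ does not split. Its relative projective dimension is therefore infinite.

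The extension determined by $M'$ is $B\ot B^{\op}\subseteq A\ot B^{\op}$, so Lemma~\ref{lem.morita} gives $\gldim(A\ot B^{\op},B\ot B^{\op})=\infty$. The result of \cite{ABM} quoted above gives $\Hdim(A|B)=\infty$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABM} A.\ Ardizzoni, T.\ Brzezi\'nski and C.\ Menini, \emph{Formally smooth bimodules}, J.\ Pure Appl.\ Algebra \textbf{212} (2008), 1072--1085.

\bibitem{Aus} M.\ Auslander, \emph{On the dimension of modules and algebras III. Global dimension}, Nagoya Math.\ J.\ \textbf{9} (1955), 67--77.

\bibitem{ARS} M.\ Auslander, I.\ Reiten and S.\ O.\ Smal\o, \emph{Representation Theory of Artin Algebras}, Cambridge University Press, 1995.

\bibitem{CB} W.\ Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math.\ \textbf{126} (2001), 257--293.

\bibitem{Gre} E.\ L.\ Green, \emph{A criterion for relative global dimension 0 with applications to graded rings}, J.\ Algebra \textbf{34} (1975), 130--135.

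\bibitem{Gur} Yu.\ Gurevich, \emph{The word problem for certain classes of semigroups} (Russian), Algebra i Logika \textbf{5} (1966), no.~5, 25--35.

\bibitem{GL} Yu.\ Gurevich and H.\ R.\ Lewis, \emph{The word problem for cancellation semigroups with zero}, J.\ Symbolic Logic \textbf{49} (1984), 184--191.

\bibitem{Hir} K.\ Hirata, \emph{On relative homological algebra of Frobenius extensions}, Nagoya Math.\ J.\ \textbf{15} (1959), 17--28.

\bibitem{HS} K.\ Hirata and K.\ Sugano, \emph{On semisimple extensions and separable extensions over non commutative rings}, J.\ Math.\ Soc.\ Japan \textbf{18} (1966), 360--373.

\bibitem{Hoc} G.\ Hochschild, \emph{Relative homological algebra}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{82} (1956), 246--269.

\bibitem{IMP} K.\ Iusenko, E.\ N.\ Marcos and V.\ do Valle Pretti, \emph{A relative homology criterion of smoothness}, arXiv:2404.08534.

\bibitem{IP} K.\ Iusenko and R.\ R.\ Primolan, \emph{Relative global dimension of controllable extensions}, arXiv:2609.31642.

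\bibitem{Su} K.\ Sugano, \emph{Note on separability of endomorphism rings}, J.\ Fac.\ Sci.\ Hokkaido Univ.\ Ser.~I \textbf{21} (1971), 196--208.

\bibitem{Wal} F.\ Waldhausen, \emph{Algebraic $K$-theory of generalized free products}, Ann.\ of Math.\ \textbf{108} (1978), 135--256.

\bibitem{XX} C.\ Xi and D.\ Xu, \emph{The finitistic dimension conjecture and relatively projective modules}, Commun.\ Contemp.\ Math.\ \textbf{15} (2013), 1350004.
\end{thebibliography}
\end{document}
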